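# An elementary proof of the Dalang–Humeau theorem on tempered Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Humeau proved that a Lévy white noise is almost surely a tempered distribution if it has a finite absolute moment of some positive order, and is almost surely not tempered otherwise. We give a short proof, in every dimension, directly from the definition of a Lévy field. It uses a first-passage argument and the second Borel–Cantelli lemma. It needs no Lévy–Itô decomposition, Lévy–Khintchine formula, stochastic integration or Bochner–Minlos theorem.

## 1. The theorem

Let $d\ge1$, $\mathbb N=\{0,1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are coordinatewise. A *box* is a set $(a,b]=\{t:a<t\le b\}\subset\mathbb R_+^d$.

Let $X=(X_t)_{t\in\mathbb R_+^d}$ be a Lévy field on a complete probability space, as in [1, Definition 3.2]. Its increment over a box is
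$$
X((a,b])=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\dots+\varepsilon_d}\,X_{(\varepsilon_ia_i+(1-\varepsilon_i)b_i)_{i\le d}} .
$$
Increments add up when a box is cut along a grid. We use only the following parts of the definition.

* **(P)** The paths vanish when a coordinate is zero, are bounded on bounded sets, and are right-continuous: $X_s\to X_t$ as $s\to t$ with $s\ge t$.
* **(I)** Increments over disjoint boxes are independent, and translating a box does not change the law of its increment.

The definition in [1] requires finite limits from each of the $2^d$ quadrants at every point, which gives the boundedness in (P) by compactness. We discard the null set where (P) fails. Note that $X((0,t])=X_t$.

Extend $X$ by zero to $\mathbb R^d$. The *Lévy white noise* is the distribution $\dot X=\partial_1\cdots\partial_dX$, that is,
$$
\langle\dot X,\varphi\rangle=(-1)^d\int_{\mathbb R_+^d}X_t\,\partial_1\cdots\partial_d\varphi(t)\,dt,\qquad \varphi\in C_c^\infty(\mathbb R^d).
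$$
A distribution $T$ is *tempered* if there are $C<\infty$ and $q\in\mathbb N$ such that
$$
|\langle T,\varphi\rangle|\le C\max_{|\alpha|\le q}\,\sup_t\,(1+|t|)^q|\partial^\alpha\varphi(t)|
\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d). \tag{1}
$$
Measurable functions bounded by a polynomial are tempered, and so are derivatives of tempered distributions.

**Theorem.** *Let $X$ be a $d$-parameter Lévy field.*

**(i)** *Suppose that $\mathbb E|X_{\mathbf 1}|^\eta<\infty$ for some $\eta>0$, and put $p=\min(\eta,1)$. Then almost surely*
$$
\sup_{t\in\mathbb R_+^d}\frac{|X_t|}{(1+|t|)^{(d+1)/p}}<\infty .
$$
*In particular, $X$ and $\dot X$ are almost surely tempered.*

**(ii)** *Suppose that $\mathbb E|X_{\mathbf 1}|^\eta=\infty$ for every $\eta>0$. Then almost surely neither $\dot X$ nor $X$ is tempered.*

This contains the main result of [1], namely Theorem 3.13 and Corollary 3.15 there. Section 6 gives the formulation in terms of the Lévy measure.

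## 2. Earlier proofs and what is new

**Earlier proofs.** Fageot, Amini and Unser [3, Theorem 3] proved that a positive moment is sufficient. They showed that the characteristic functional is continuous on the Schwartz space and applied the Bochner–Minlos theorem.

Dalang and Humeau [1] proved the full dichotomy, starting from the multiparameter Lévy–Itô decomposition. For sufficiency they use Cairoli's martingale inequality and Poisson integrals. For necessity they build random test functions with shrinking supports next to the jump times, estimate the probability that other jumps interfere, and apply the Marcinkiewicz–Zygmund law of large numbers.

The simplest earlier proof I know is Fageot's [2], written for $d=1$. He tests the noise against translates of one function and uses the fact that an i.i.d. sequence has at most polynomial growth exactly when it has a positive moment. His argument passes through the continuity of the characteristic functional, bounds on the Lévy–Khintchine exponent, and the Lévy measure of $\langle\dot X,\varphi\rangle$.

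Griffiths and Riedle [4] treat non-stationary noises, using Rajput–Rosiński integration and a regularization theorem on nuclear spaces.

**What is new.** The contribution is a proof of both halves, for all $d$, from (P) and (I) alone. Two direct comparisons with $X_{\mathbf 1}$ replace the structure theory used above.

1. If $\varphi=1$ on a unit cube $Q$, then $\langle\dot X,\varphi\rangle$ is $X(Q)$ plus an independent variable. So it has no positive moment if $X_{\mathbf 1}$ has none. This replaces the analysis of jumps in [1] and the computation of Lévy measures in [2].
2. The supremum of $|X|$ on the unit cube has a finite $p$-th moment if $X_{\mathbf 1}$ does. Summing over unit cubes then bounds $X$ by a polynomial. This replaces the Lévy–Itô decomposition in [1] and the characteristic functional in [2, 3].

The Gaussian part, the small jumps and the large jumps are never separated. We also obtain pointwise polynomial growth in every dimension. In [1] this is proved for general $X$ only when $d=1$; see the start of Section 3.2 there.

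**Borrowed ideas.** Testing against translates is Fageot's idea [2]. The lemma in Section 5 is Ottaviani's classical first-passage argument, applied one coordinate at a time. See Wichura [6] for multiparameter maximal inequalities, and [5, Theorem 25.18] for the moments of the supremum when $d=1$. None of these results is assumed below.

## 3. Reduction to sums of i.i.d. variables

Throughout, $N$ runs through the powers of $2$. For $a\in N^{-1}\mathbb N^d$, let $\xi_a$ be the increment of $X$ over the *cell* $(a,a+\mathbf 1/N]$. We omit $N$ from the notation. By (I), for each $N$ the variables $\xi_a$ are i.i.d.

Round each coordinate of $t$ up to the grid. By additivity and (P),
$$
\sum_{a<t}\xi_a=X_{\lceil Nt\rceil/N}\longrightarrow X_t\qquad(N\to\infty), \tag{2}
$$
and for each path the convergence is bounded on bounded sets.

Multiply (2) by $(-1)^d\partial_1\cdots\partial_d\varphi(t)$ and integrate. Since $(-1)^d\int_{t>a}\partial_1\cdots\partial_d\varphi(t)\,dt=\varphi(a)$, dominated convergence gives, path by path,
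$$
\langle\dot X,\varphi\rangle=\lim_{N\to\infty}\sum_a\varphi(a)\,\xi_a,\qquad\varphi\in C_c^\infty(\mathbb R^d). \tag{3}
$$
Each sum has finitely many nonzero terms. Recall that independence and equality in law are preserved under almost sure limits.

## 4. Proof of (ii)

Fix a smooth $\varphi$ with compact support in $(0,3)^d$ and with $\varphi=1$ on $[1,2]^d$. Put
$$
Z_n=\langle\dot X,\varphi(\cdot-3n\mathbf 1)\rangle,\qquad n\in\mathbb N.
$$
For each $N$, the sums (3) approximating $Z_0,Z_1,\dots$ use disjoint sets of cells and the same coefficients. Hence the $Z_n$ are i.i.d.

In the sum for $Z_0$, the cells inside $Q=(1,2]^d$ have coefficient $1$ and contribute exactly $X(Q)$. The sum of the remaining terms is independent of $X(Q)$. In the limit,
$$
Z_0=X(Q)+R,\qquad\text{with $R$ independent of $X(Q)$.}
$$
Let $0<p\le1$. Since $X(Q)$ has the law of $X_{\mathbf 1}$, for every real $r$ we have
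$$
\mathbb E|X(Q)+r|^p\ge\mathbb E|X_{\mathbf 1}|^p-|r|^p=\infty .
$$
Integrating in $r$ against the law of $R$ gives $\mathbb E|Z_0|^p=\infty$. Therefore, for every integer $m\ge1$,
$$
\sum_{n\ge0}\mathbb P(|Z_n|>n^m)=\sum_{n\ge0}\mathbb P(|Z_0|^{1/m}>n)\ge\mathbb E|Z_0|^{1/m}=\infty .
$$
By the second Borel–Cantelli lemma, almost surely
$$
\text{for every $m\ge1$, there are infinitely many $n$ with } |Z_n|>n^m. \tag{4}
$$

If $\dot X(\omega)$ is tempered, then (1) gives $|Z_n(\omega)|=O(n^q)$ for some $q=q(\omega)$, so (4) fails for $m=q+1$. Thus $\dot X$ is almost surely not tempered. The same holds for $X$, because $\dot X$ is a derivative of $X$. ∎

## 5. Proof of (i)

For $k\in\mathbb N^d$ put
$$
V_k=\sup_{s\in(0,1]^d}\big|X((k,k+s])\big| .
$$
In particular $V_0=\sup_{t\in[0,1]^d}|X_t|$. Let $G=\{1/N,2/N,\dots,1\}$. By (P), $V_k$ is finite and is the increasing limit, as $N\to\infty$, of
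$$
\max_{s\in G^d}\Big|\sum_{a<s}\xi_{k+a}\Big| .
$$
So the $V_k$ are finite random variables with a common law. Choose $c>0$ with $\mathbb P(2V_0\le c)\ge\frac12$.

**Lemma.** *For every $u\ge0$, we have $\mathbb P(V_0>u+dc)\le2^d\,\mathbb P(|X_{\mathbf 1}|>u)$.*

*Proof.* Fix $N$. For $0\le j\le d$, let $M_j$ be the maximum of $|X_t|$ over $t\in G^j\times\{1\}^{d-j}$. We claim that
$$
\mathbb P(M_j>u+c)\le2\,\mathbb P(M_{j-1}>u)\qquad(1\le j\le d,\ u\ge0). \tag{5}
$$

Fix $j$. For $r\in G$, consider the finite vector
$$
S_r=\big(X_{(s,r,1,\dots,1)}\big)_{s\in G^{j-1}},
$$
which is a single number if $j=1$. In the maximum norm, $M_j=\max_{r\in G}\|S_r\|$ and $M_{j-1}=\|S_1\|$. Define
$$
A_r=\{r\text{ is the first point of $G$ with }\|S_r\|>u+c\},\qquad
B_r=\{\|S_1-S_r\|\le c\}.
$$

By the identity in (2), $A_r$ depends only on the $\xi_a$ with $a_j<r$, and $B_r$ only on those with $a_j\ge r$. So $A_r$ and $B_r$ are independent. Also $\|S_1-S_r\|\le2V_0$, so $\mathbb P(B_r)\ge\frac12$.

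The events $A_r$ partition $\{M_j>u+c\}$, and $\|S_1\|>u$ on $A_r\cap B_r$. Hence
$$
\mathbb P(M_{j-1}>u)\ge\sum_{r\in G}\mathbb P(A_r)\,\mathbb P(B_r)\ge\tfrac12\,\mathbb P(M_j>u+c),
$$
which is (5).

Since $M_0=|X_{\mathbf 1}|$, applying (5) $d$ times gives $\mathbb P(M_d>u+dc)\le2^d\,\mathbb P(|X_{\mathbf 1}|>u)$. Finally, $M_d\uparrow V_0$ as $N\to\infty$. ∎

Now let $p=\min(\eta,1)$, so that $\mathbb E|X_{\mathbf 1}|^p<\infty$ and $(x+y)^p\le x^p+y^p$ for $x,y\ge0$. Integrating the lemma against $pu^{p-1}\,du$ gives
$$
\mathbb E V_0^p\le(dc)^p+\mathbb E(V_0-dc)_+^p\le(dc)^p+2^d\,\mathbb E|X_{\mathbf 1}|^p<\infty .
$$
Therefore
$$
K=\sum_{k\in\mathbb N^d}\frac{V_k^p}{(1+|k|)^{d+1}}
$$
has finite expectation, and so is almost surely finite.

Cut $(0,t]$ along the integer grid. This yields one box $(k,k+s]$, with $s\in(0,1]^d$, for each $k\in\mathbb N^d$ with $k<t$. Thus, for all $t\in\mathbb R_+^d$,
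$$
|X_t|^p\le\sum_{k<t}V_k^p\le K\,(1+|t|)^{d+1}.
$$
This is the bound in (i). It shows that almost surely $X$ is tempered, and acts on every Schwartz function by an absolutely convergent integral. Its derivative $\dot X$ is then tempered too. ∎

## 6. Other formulations

The proof of the theorem is complete. The following remarks translate it into two other common settings.

**The Lévy measure.** The variable $X_{\mathbf 1}$ is infinitely divisible, and the Lévy measure $\nu$ of the field is that of $X_{\mathbf 1}$. The classical moment criterion [5, Theorem 25.3] states that, for $\eta>0$,
$$
\mathbb E|X_{\mathbf 1}|^\eta<\infty\iff\int_{|x|>1}|x|^\eta\,\nu(dx)<\infty .
$$
So, as in [1, Remarks 2.7 and 3.14], the noise is tempered with probability one if this integral is finite for some $\eta>0$, and with probability zero otherwise.

**Noise on the whole space.** Let $\psi$ be the Lévy exponent of $X_{\mathbf 1}$. Each $\xi_a$ has characteristic function $e^{\psi/N^d}$, so (3) gives, for real $\varphi\in C_c^\infty(\mathbb R^d)$,
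$$
\mathbb E\,e^{i\langle\dot X,\varphi\rangle}
=\lim_{N\to\infty}\exp\Big(N^{-d}\sum_a\psi(\varphi(a))\Big)
=\exp\int_{\mathbb R_+^d}\psi(\varphi(t))\,dt .
$$
Reflect $2^d$ independent copies of $\dot X$ into the $2^d$ orthants, and let $W$ be their sum. Its characteristic functional is $\exp\int_{\mathbb R^d}\psi(\varphi(t))\,dt$, so $W$ is the Lévy white noise considered in [2, 3].

The same dichotomy holds for $W$. In case (i), every summand is almost surely tempered. In case (ii), the test functions of Section 4 are supported in the open positive orthant. They see only one summand, so that proof applies unchanged.
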